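\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath}

\newcommand{\segment}[2]{\subsection{#2}\label{#1}}
\theoremstyle{definition}
\newtheorem{thm}[subsubsection]{Theorem}
\newtheorem{prop}[subsubsection]{Proposition}
\newtheorem{lemma}[subsubsection]{Lemma}
\newtheorem{conj}[subsubsection]{Conjecture}
\numberwithin{equation}{section}

\newcommand{\QQ}{\mathbb Q}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\RR}{\mathbb R}
\newcommand{\CC}{\mathbb C}
\newcommand{\Li}{\operatorname{Li}}
\newcommand{\al}{\alpha}
\newcommand{\ze}{\zeta}
\newcommand{\ep}{\epsilon}
\newcommand{\ka}{\kappa}
\newcommand{\ga}{\gamma}
\newcommand{\de}{\delta}
\newcommand{\av}[1]{\langle #1\rangle}

\title{Polylogarithm ladders and cyclotomic relations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A polylogarithm ladder is a relation among the values of $\Li_n$ at powers of
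one algebraic number, its base. The highest order known is $n=17$, and the
order is expected to be bounded. We prove that a ladder whose base has degree
$d$ has order $O(\exp(100(\log\log(d+2))^2))$, and in particular $d^{o(1)}$.
For totally real bases we prove the expected absolute bound: only finitely many
totally real numbers are the base of any ladder. The absolute bound for
arbitrary bases remains open.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\segment{i1}{}
Lewin's method for finding relations among polylogarithms \cite{Lewin} starts
from an algebraic number $\al$ which satisfies many \emph{cyclotomic relations}
\[
\al^\lambda\prod_k(1-\al^k)^{c_k}=1 .
\]
To each relation one attaches the sums $\sum_k c_kk^{1-j}\Li_j(\al^k)$. Those
relations whose sums vanish at level $j$, in a suitable sense, are carried on
to level $j+1$. A relation which reaches level $n$ is a \emph{ladder of order
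$n$} with \emph{base} $\al$; the precise definition is in segment \ref{def}.

The golden ratio has a ladder of order $9$. Using Lehmer's Salem number of
degree $10$, Cohen--Lewin--Zagier \cite{CLZ} reached order $16$ and
Bailey--Broadhurst \cite{BB} reached order $17$, in both cases by numerical
computation. These examples are believed to be at or near the limit. The problem
which concerns us here is to prove that ladders cannot climb much higher.

\segment{i2}{}
Our main result applies to all bases.

\begin{thm}\label{A}
There is an effective absolute constant $C$ with the following property.
Consider a ladder of order $n$, and let $m$ be the smaller of the degree of its
base and the largest exponent $k$ which occurs in it. Then
\[
n\le C\exp\bigl(100\,(\log\log (m+2))^2\bigr).
\]
\end{thm}

Thus the degree of the base must grow faster than every power of the order.

Totally real bases have a special place in the subject. For them every
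cyclotomic relation gives an identity for the Rogers dilogarithm, and the
identities of Coxeter, Watson and Loxton arise in this way; see \cite{Lewin,GM}.
In this case we settle the boundedness problem.

\begin{thm}\label{B}
Only finitely many totally real algebraic numbers satisfy a cyclotomic
relation. The order of a ladder with totally real base is bounded by an absolute
constant.
\end{thm}

No restriction is placed here on the degree, on the exponents $k$, or on the
coefficients $c_k$.

\segment{i3}{}
The closest earlier results concern the bottom level. By Schinzel's theorem on
primitive divisors \cite{SchinzelPrim}, the cyclotomic relations of a given base
span a finite-dimensional space. Silverman \cite{Silverman} bounds the number of
$k$ for which $1-\al^k$ is a unit by $d^{1+o(1)}$, where $d$ is the degree. By
Bombieri--Masser--Zannier \cite{BMZ}, the bases of relations whose exponents lie
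in a \emph{fixed} finite set have bounded height. Counting relations shows that
some of them must survive to a certain level, but it cannot show that a relation
fails to survive. We know of no earlier explicit upper bound for the order in
terms of the degree.

\segment{i4}{}
We outline the proof of Theorem \ref{A}. A cyclotomic relation is a divisor
$\nu$ supported on roots of unity. The quotient $\|\nu\|_1^2/\|\nu\|_2^2$
measures the effective number of its points, and we estimate this number from
both sides.

In \S\ref{arith} we bound it from above in terms of the height of $\al$ and the
$L^1$-norm of the logarithmic potential $u$ of $\nu$ on the unit circle. The
main tool is the adelic energy method of Favre--Rivera-Letelier \cite{FRL} and
Baker--Rumely \cite{BR}. Linear forms in logarithms dispose of very large
exponents, much as in \cite{SchinzelPrim}.

In \S\ref{analytic} we use the higher levels. They say that between two
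conjugates of $\al$, the function $u$ is nearly orthogonal to polynomials of
degree about $n$. This forces the large coefficients of $\nu$ into the gaps
between conjugates. There are few gaps, and Galois orbits of roots of unity are
too evenly spread to fit inside them. In \S\ref{proof} we iterate this
observation to reach a contradiction. Section \ref{real} treats totally real
bases.

\segment{i5}{What is not proved}
Theorem \ref{A} falls short of an absolute bound (Conjecture \ref{conj} below),
and it says nothing about the number $17$. Powers of $\log d$ are lost in the
energy estimates and in Dobrowolski's substitute for Lehmer's conjecture. They
are then compounded over the $O(\log\log d)$ steps of the iteration.

\section{Definitions and known theorems}\label{defs}

\segment{def}{Ladders}
For $z\in\CC^\times$ put $z^*=z$ if $|z|\le1$ and $z^*=1/\bar z$ otherwise. Let
$\Re_j$ denote the real part for $j$ odd and the imaginary part for $j$ even.
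For $j\ge2$, Zagier's single-valued polylogarithm \cite{Zagier} is given on
$0<|z|\le1$ by
\[
P_j(z)=\Re_j\sum_{r=0}^{j-1}\frac{2^rB_r}{r!}(\log|z|)^r\,\Li_{j-r}(z),
\]
with $B_r$ the Bernoulli numbers, and elsewhere by $P_j(z)=P_j(z^*)$.

A \emph{base} is a nonzero algebraic number $\al$ which is not a root of unity.
A \emph{cyclotomic relation} for $\al$ is a nonzero, finitely supported sequence
$c=(c_k)_{k\ge1}$ of rational numbers such that
\begin{equation}\label{rel}
\al^\lambda\prod_k(1-\al^k)^{c_k}=1\quad\text{in }\overline\QQ^\times\otimes\QQ
\end{equation}
for some $\lambda\in\QQ$. It is a \emph{ladder of order $n$} if moreover
\begin{equation}\label{lad}
\sum_kc_kk^{1-j}P_j(x^k)=0\qquad(2\le j\le n-1)
\end{equation}
for every conjugate $x\in\CC$ of $\al$.

These conditions say that $\sum c_kk^{1-n}[\al^k]$ belongs to the $n$th Bloch
group of \cite{Zagier}, and they underlie the construction in \cite{CLZ}. One
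usually also asks for a relation at level $n$ itself. Our upper bounds apply a
fortiori to that notion. Arguments $-\al^k$ are covered by the duplication
formula. An identity between real numbers at a single embedding is expected to
imply \eqref{rel} and \eqref{lad}, but that is a problem in transcendence which
we do not address.

The expectation mentioned in the introduction is the following.

\begin{conj}\label{conj}
The order of a ladder is bounded by an absolute constant.
\end{conj}

\segment{known}{Results from the literature}
Throughout, $\al$ is a base, $d$ is its degree, and $h>0$ is its absolute
logarithmic Weil height. Constants implied by $\ll$ and $O$ are absolute. We use
three published theorems. The first is Dobrowolski's \cite{Dob}, in the weak form
\begin{equation}\label{dob}
dh\gg(\log 3d)^{-3}.
\end{equation}
The second is the theorem of Baker--W\"ustholz \cite{BW}. Applied to linear
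forms in $\log x^*$ and $\log(-1)$, it gives
\begin{equation}\label{baker}
\bigl|\log|1-(x^*)^k|\bigr|\ll d^5(1+h)\log 3k
\end{equation}
for every conjugate $x\in\CC$ of $\al$ and every $k\ge1$. The third is
Schinzel's \cite{SchinzelReal}: if $\al$ is totally real, then
\begin{equation}\label{schinzel}
h\ge\tfrac12\log\tfrac{1+\sqrt5}2>0.24 .
\end{equation}

Let $\sigma_0(k)$ be the number of divisors of $k$, and put
$\ga_p=\log p/(p-1)$. We use without comment the elementary bounds
$\sigma_0(k)\log 3k\ll k^{1/2}$, $\varphi(k)\gg k/\log 3k\gg k^{3/4}$ and
$\sum_{p\le t}\ga_p\ll\log t$.

\section{Arithmetic estimates}\label{arith}

In this section $c$ is any cyclotomic relation for $\al$, and $K$ is the largest
$k$ with $c_k\ne0$.

\segment{div}{The divisor of a relation}
A \emph{weight} is a finitely supported real function $\omega$ on the roots of
unity. Its norms $\|\omega\|_1$ and $\|\omega\|_2$ are taken with respect to
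counting measure. It is \emph{invariant} if $\omega(\ze)$ depends only on the
order of $\ze$. An invariant weight makes sense in $\CC_p$ for every prime $p$,
as well as in $\CC_\infty=\CC$. For $\ze$ of order $k$ we set
\[
\nu(\ze)=\nu_k=\sum_{k\mid l}c_l .
\]
By M\"obius inversion, $\nu\neq0$ and
\begin{equation}\label{cnu}
\|c\|_1:=\sum_k|c_k|\le\sum_k\sigma_0(k)|\nu_k|\ll\sum_kk^{1/2}|\nu_k|
\ll\|\nu\|_1 .
\end{equation}
We also put $\nu(0)=\lambda$ and $\nu(\infty)=-\lambda-\sum_\ze\nu(\ze)$. These
two values are not counted in the norms. The result is a divisor of degree zero
on the projective line. Let $S_+$ and $S_-$ be the sets where it is positive and
negative, and put
\[
\Delta=\sum_{z\in S_+}|\nu(z)|=\sum_{z\in S_-}|\nu(z)|\ \ge\ \tfrac12\|\nu\|_1 .
\]

For $p\le\infty$ and $x,z\in\CC_p$ let
\[
g_p(x,z)=-\log\frac{|x-z|_p}{\max(1,|x|_p)\max(1,|z|_p)},\qquad
g_p(x,\infty)=\log^+|x|_p .
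\]
For a conjugate $x\in\CC_p$ of $\al$, relation \eqref{rel} gives
$\sum_z\nu(z)g_p(x,z)=0$. We may therefore define
\begin{equation}\label{V}
V_p(x)=\sum_{z\in S_+}|\nu(z)|\,g_p(x,z)=\sum_{z\in S_-}|\nu(z)|\,g_p(x,z).
\end{equation}
Given any one point $z$, at least one of these two sums does not involve $z$.
When we use that sum, we say that we \emph{leave out} $z$.

Write $\av{\cdot}_p$ for the average over the $d$ conjugates of $\al$ in
$\CC_p$. The product formula, applied to $\al$ and to the values $\Phi_k(\al)$
of the cyclotomic polynomials, gives
\begin{equation}\label{total}
\sum_{p\le\infty}\av{V_p}_p=\Delta h .
\end{equation}
These identities and \eqref{lad} are preserved when $(c,\lambda)$ is multiplied
by a positive real number, and we allow such rescaling.

For a complex conjugate $x$ put $y(x)=-\log|x^*|$, so that
$\av{y}_\infty\le2h$. One of $g_\infty(x,0)$, $g_\infty(x,\infty)$ equals $y(x)$
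and the other vanishes. Also $g_\infty(x,\ze)=-\log|1-x^*\bar\ze|$. Hence
\eqref{baker} gives
\begin{equation}\label{archorbit}
\Bigl|\sum_{\ze\text{ of order }k}g_\infty(x,\ze)\Bigr|
=\bigl|\log|\Phi_k(x^*)|\bigr|\ll d^5(1+h)k^{1/2}.
\end{equation}

\segment{fin}{Finite primes}
For $p<\infty$ put $G_p=\min(g_p,\ga_p)$. Distinct roots of unity satisfy
$g_p(\ze,\ze')\le\ga_p$. So, given $x$, at most one root of unity has
$g_p(x,\ze)>\ga_p$. If there is one and its order is divisible by $p$, then
Krasner's lemma gives $[\QQ_p(x):\QQ_p]\ge p-1$.

The relation $g_p\ge s$ is an equivalence relation for each $s>0$. Integrating
its indicator function over $0<s<\ga_p$, we see that the kernel $G_p$ is positive
semidefinite. We extend it bilinearly to finitely supported measures.

\begin{lemma}\label{finite}
Let $p<\infty$ and let $x\in\CC_p$ be a conjugate of $\al$.
\begin{enumerate}
\item The sum of $G_p(x,\ze)$ over all $\ze$ of order $k$ is at most
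$v_p(k)\log p$ if $p\mid k$, and at most $\ga_p$ otherwise.
\item We have $V_p(x)\le\sum_\ze|\nu(\ze)|\,G_p(x,\ze)$.
\item If $p>\min(d+1,K)$, then $V_p(x)\le\sum_{k}|\nu_k|\,v_p(k)\log p$.
\end{enumerate}
\end{lemma}

\begin{proof}
If $|x|_p\ne1$, then every $g_p(x,\ze)$ vanishes, and leaving out $0$ or
$\infty$ gives $V_p(x)=0$. So assume $|x|_p=1$. Then only roots of unity in the
residue disk of $x$ contribute. Exactly one of these, say $\ze_0$, has order
prime to $p$. This proves (1) for $p\nmid k$.

Suppose $a=v_p(k)\ge1$, and let $\ze_1$ be a root of order $k$ nearest to $x$.
For the other roots of order $k$ we have $g_p(x,\ze)\le g_p(\ze_1,\ze)$. The sum
of the right-hand sides is $a\log p-\ga_p$, by the formula for the different of
$\QQ_p(\mu_{p^a})$. Adding $G_p(x,\ze_1)\le\ga_p$ gives (1).

For (2), leave out the root with $g_p(x,\ze)>\ga_p$, if there is one. For (3),
leave out $\ze_0$. By the hypothesis on $p$, the remaining roots in the support
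have $g_p=G_p$, and (1) applies.
\end{proof}

\segment{trunc}{Removal of large exponents}
From here until the end of \S\ref{proof}, $X$ is a real number which exceeds a
sufficiently large absolute constant and satisfies $\min(d,K)\le X^{1/40}$. We put
\[
L=\log X,\quad Q=X^{100},\quad \ep=Q^{-10},\quad\rho=1-\ep,\quad
E=h+\frac{L}{\min(d,X)} .
\]
A weight is \emph{short} if it is supported on roots of order at most $Q$. There
are at most $Q^2$ such roots, and their mutual distances in $\CC$ are at least
$Q^{-2}$. Write $\nu=\nu^\flat+\nu^\sharp$ on the roots of unity, where
$\nu^\flat$ is the part supported in orders at most $Q$.

\begin{lemma}\label{tail}
We have $\nu^\flat\ne0$. If we rescale so that $\|\nu^\flat\|_2=1$, then
\[
1\le\|\nu^\flat\|_1\le\|\nu\|_1\le X,\qquad
\sum_{k>Q}k^{1/2}|\nu_k|\ll X^{-24}.
\]
\end{lemma}

\begin{proof}
If $K\le X^{1/40}$, then $\nu=\nu^\flat$ and $\|\nu\|_1\le K\|\nu\|_2$. Suppose
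instead that $d\le X^{1/40}$. We estimate \eqref{total} by Lemma \ref{finite} at
the finite primes. At infinity we leave out $0$ or $\infty$ and use
\eqref{archorbit}. Since $(1+h)/h\ll d^2$ by \eqref{dob}, we obtain
\[
\|\nu\|_1\ll d^7\sum_kk^{1/2}|\nu_k|\ll d^7\sum_kk^{-1/4}\varphi(k)|\nu_k| .
\]
For a suitable $k_0\ll d^{28}$, the terms with $k>k_0$ can be absorbed on the
left. We have $k_0\le Q$, so Cauchy--Schwarz gives
$\|\nu\|_1\ll d^7k_0\|\nu^\flat\|_2\ll d^{35}\|\nu^\flat\|_2$. Finally, the sum
over $k>Q$ is $\ll Q^{-1/4}\|\nu\|_1$.
\end{proof}

We keep the normalization $\|\nu^\flat\|_2=1$ until the end of \S\ref{proof}.

\segment{en}{Energy}
Norms and Fourier coefficients of functions on $\RR/2\pi\ZZ$ refer to Haar
probability measure. For a weight $\omega$ on the complex roots of unity, put
$\hat\omega(m)=\sum\omega(\ze)\ze^m$ and
\[
u_\omega(\theta)=-\sum_\ze\omega(\ze)\log|e^{i\theta}-\ze|
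=\sum_{m\ne0}\frac{\overline{\hat\omega(m)}}{2|m|}\,e^{im\theta}.
\]
We write $u$, $u^\flat$, $u^\sharp$ for the potentials of $\nu$, $\nu^\flat$,
$\nu^\sharp$. Since $\|\log|\Phi_k(e^{i\theta})|\|_1\ll\sigma_0(k)$, Lemma
\ref{tail} gives
\begin{equation}\label{usharp}
\|u\|_1\ll X,\qquad\|u^\sharp\|_1\ll X^{-24}.
\end{equation}

\begin{lemma}\label{rootenergy}
For a short invariant weight $\omega$ and for $\de\ge X^{-3}$, we have
\begin{gather}
\sum_{m\ge1}\frac{\rho^m|\hat\omega(m)|^2}m+\sum_{p\le Q}G_p(\omega,\omega)
\ll L\|\omega\|_2^2,\label{re1}\\
\sum_{m\ge1}\frac{|\hat\omega(m)|^2}{m(1+m\de)}\ll L\|\omega\|_2^2.\label{re2}
\end{gather}
\end{lemma}

\begin{proof}
The first sum in \eqref{re1} equals
$-\sum\omega(\ze)\omega(\ze')\log|1-\rho\ze/\ze'|$. Off the diagonal we may
replace $\rho$ by $1$, with total error
$O(\ep Q^2\|\omega\|_1^2)=O(\|\omega\|_2^2)$. Also, off the diagonal, $G_p=g_p$
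for $p\le Q$ and $g_p=0$ for $p>Q$. The product of $\ze-\ze'$ over all pairs of
distinct roots of two given orders is rational. So the off-diagonal terms of
\eqref{re1} cancel by the product formula. The diagonal contributes
$\|\omega\|_2^2(\log\ep^{-1}+\sum_{p\le Q}\ga_p)$.

In \eqref{re2}, the terms with $m\le1/\ep$ are covered by \eqref{re1}. The
others contribute $O(\ep\de^{-1}\|\omega\|_1^2)=O(\|\omega\|_2^2)$.
\end{proof}

Let $\mu_p$ be the uniform probability measure on the conjugates of $\al$ in
$\CC_p$. Let $I_p=d^{-2}\sum_{x\ne x'}g_p(x,x')$, the sum running over ordered
pairs of conjugates. The product formula for $\prod_{x\neq x'}(x-x')$ gives the
first of the following inequalities, and the others are immediate:
\begin{equation}\label{disc}
\sum_{p\le\infty}I_p\le2h,\qquad I_p\ge0\ \ (p<\infty),\qquad
I_\infty\ge-\log2 .
\end{equation}

\begin{lemma}\label{conjenergy}
We have
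\[
\sum_{m\ge1}\frac{\rho^m}m\,\bigl|\av{(x^*)^m}_\infty\bigr|^2
+\sum_{p\le Q}G_p(\mu_p,\mu_p)\ll E .
\]
\end{lemma}

\begin{proof}
The first sum equals $-d^{-2}\sum_{x,x'}\log|1-\rho x^*\overline{x'^*}|$. For
$|z|,|w|\le1$ we have $|1-\rho z|\ge\sqrt\rho\,|1-z|$ and
$|1-z\bar w|\ge|z-w|$. It follows that
$-\log|1-\rho x^*\overline{x'^*}|\le g_\infty(x,x')+\ep$ for $x\ne x'$. So the
first sum is at most $I_\infty+\ep+d^{-1}\log\ep^{-1}$. Moreover
$G_p(\mu_p,\mu_p)\le I_p+\ga_p/d$. Now use \eqref{disc}.
\end{proof}

For a continuous real function $b$ on the circle, let $\widetilde b$ be its
harmonic extension to the disk, and let
\[
D(b)=\sum_{m\in\ZZ}|m||\hat b(m)|^2
=\iint\frac{|b(\theta)-b(\theta')|^2}{|e^{i\theta}-e^{i\theta'}|^2}\,
\frac{d\theta\,d\theta'}{4\pi^2}.
\]
The integral shows that $D(\max(b_1,b_2))\le D(b_1)+D(b_2)$. Lemma
\ref{conjenergy} and Cauchy--Schwarz give
\begin{equation}\label{equi}
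\bigl|\av{\widetilde b(\sqrt\rho\,x^*)}_\infty-\hat b(0)\bigr|\ll\sqrt{E\,D(b)} .
\end{equation}

\segment{ht}{The height inequality}

\begin{prop}\label{height}
If $h\ge X^{-2}$, then
\[
h\|\nu\|_1\ll\|u^\flat\|_1+\sqrt{EL}.
\]
In all cases $h\ll L$.
\end{prop}

\begin{proof}
We estimate \eqref{total}. We use part (2) of Lemma \ref{finite} for $p\le Q$,
part (3) for $p>Q$, and part (1) for the terms coming from $\nu^\sharp$. This
gives
\[
\sum_{p<\infty}\av{V_p}_p\le\sum_{p\le Q}G_p(\mu_p,|\nu^\flat|)
+\sum_{k>Q}|\nu_k|\,(\log k+O(L)).
\]
By Cauchy--Schwarz and Lemmas \ref{rootenergy} and \ref{conjenergy}, the first
sum is $O(\sqrt{EL})$. The second is $O(X^{-24})$.

Let $\nu^\flat_\pm\ge0$ be the positive and negative parts of $\nu^\flat$. For
$|z|<1$ put $U_\pm(z)=-\sum\nu^\flat_\pm(\ze)\log|1-z\bar\ze|$. Let $x$ be a
complex conjugate of $\al$. At most one root $\ze$ of order at most $Q$ has
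$|1-x^*\bar\ze|<\sqrt\ep$. If there is one, leave it out, and note that
$y(x)\le2\sqrt\ep$. Otherwise leave out whichever of $0$, $\infty$ contributes.
Every remaining root of order at most $Q$ satisfies
$g_\infty(x,\ze)\le-\log|1-\rho x^*\bar\ze|+\sqrt\ep$. To $\nu^\sharp$ we apply
\eqref{archorbit} and Lemma \ref{tail}, recalling that $\nu^\sharp=0$ unless
$d\le X^{1/40}$. The result is
\[
V_\infty(x)\le\max(U_+,U_-)(\rho x^*)+3\sqrt\ep\,\Delta+O\bigl((1+h)X^{-23}\bigr).
\]

Let $b(\theta)=\max(U_+,U_-)(\sqrt\rho\,e^{i\theta})$. By subharmonicity, the
first term on the right is at most $\widetilde b(\sqrt\rho\,x^*)$. By
\eqref{re1}, $D(b)\ll L$. The functions $U_\pm$ have mean zero on circles about
the origin, and $U_+-U_-$ is the Poisson integral of $u^\flat$. Hence
$\hat b(0)\le\frac12\|u^\flat\|_1$. By \eqref{equi} and \eqref{total},
\[
\Delta h\le\tfrac12\|u^\flat\|_1+O(\sqrt{EL})+3\sqrt\ep\,\Delta
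+O\bigl((1+h)X^{-23}\bigr).
\]
Since $\Delta\ge\frac12$ and $h\ge X^{-2}$, the last two terms can be absorbed on
the left. This proves the first claim.

By \eqref{re2} with $\de=1$, we have
$\|u^\flat\|_1\le\|u^\flat\|_2\ll\sqrt L$. So either $h<X^{-2}$ or
$h\ll\sqrt{(h+L)L}$. In both cases $h\ll L$.
\end{proof}

\section{Analytic estimates}\label{analytic}

\segment{gaps}{Gaps between conjugates}
Let $\ell>0$. A real number $\theta$ is an \emph{$\ell$-node} if
$x^*=e^{i\theta-y}$ for some conjugate $x$ with $y=y(x)\le\ell/8$. A real number
$\theta_0$ is \emph{$\ell$-good} if each of the two intervals
$\theta_0\pm[2\ell,3\ell]$ contains an $\ell$-node, and \emph{$\ell$-bad}
otherwise. These notions depend only on the corresponding points of the circle.

\begin{lemma}\label{bad}
The $\ell$-bad points of the circle are covered by $O(EL/\ell^2)$ disjoint arcs
of length at most $\ell$. There are no such points if $\ell\ge\max(2\pi,16h)$.
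\end{lemma}

\begin{proof}
Suppose $\ell\ge2\pi$. If there is a bad point, then there are no nodes. Since
$\av y_\infty\le2h$, this forces $\ell<16h$. In that case
$EL/\ell^2\gg L/h\gg1$, and one arc suffices.

Suppose $\ell<2\pi$. Divide the circle into equal arcs of length between
$\ell/3$ and $\ell/2$, and let $M$ be the number of arcs which contain no node.
Every bad point lies within $3\ell$ of such an arc, so it suffices to show
$M\ll E/\ell^2$. Let $b$ be the sum of tent functions of height $1$ supported on
the middle halves of these $M$ arcs. Then
\[
\hat b(0)\gg M\ell,\qquad D(b)\le\|b\|_2\|b'\|_2\ll M .
\]
If $y(x)\le\ell/8$, then $\arg x^*$ has distance at least $\ell/12$ from the
support of $b$. The Poisson kernel at radius $r$ and angle $|\theta|\le\pi$ is
$O((1-r)/\theta^2)$. Hence $\widetilde b(\sqrt\rho\,x^*)\ll(y(x)+\ep)/\ell$. The
same bound is trivial if $y(x)>\ell/8$. So \eqref{equi} gives
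$M\ell\ll E/\ell+\sqrt{EM}$, and therefore $M\ell^2\ll E$.
\end{proof}

\segment{rungs}{The higher levels at one conjugate}
Now let $c$ be a ladder of order $n$. For $j\ge1$ put
\[
F_j(z)=\sum_kc_kk^{1-j}\Li_j(z^k),\qquad
u_j(\theta)=\operatorname{Re}\bigl(i^{1-j}F_j(e^{i\theta})\bigr).
\]
Then $zF_j'=F_{j-1}$ and $u_1=u$. For $j\ge2$ the function $u_j$ is absolutely
continuous, with derivative $u_{j-1}$. At a conjugate on the unit circle,
\eqref{lad} says that $u_2,\dots,u_{n-1}$ vanish. The next lemma extends this to
the other conjugates.

\begin{lemma}\label{jets}
Let $x$ be a conjugate of $\al$, with $x^*=e^{i\theta-y}$. Then
\[
|u_j(\theta)|\le4\|c\|_1\,\frac{y^{j-2}}{(j-2)!}\qquad(2\le j\le n-1).
\]
\end{lemma}

\begin{proof}
We may assume $y>0$. Put $f_j(t)=F_j(e^{i\theta-t})$, and define numbers $a_j$,
$b_j$ by
\[
\sum_{j\ge1}a_jT^{j-1}=e^{yT}\sum_{j\ge1}f_j(y)T^{j-1}
=\frac{\sinh yT}{yT}\sum_{j\ge1}b_jT^{j-1}.
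\]
We have $\sum_rB_r(-2yT)^r/r!=e^{yT}yT/\sinh yT$. So \eqref{lad} says that
$\Re_jb_j=0$ for $2\le j\le n-1$. The series $\sinh(yT)/yT$ is real and even,
and $b_1=f_1(y)$. It follows that $|\Re_ja_j|\le y^{j-1}|f_1(y)|/j!$ in the same
range. Since $f_j'=-f_{j-1}$, Taylor's formula gives
\[
f_j(0)=a_j+\int_0^y\frac{t^{j-2}}{(j-2)!}\bigl(f_1(t)-f_1(y)\bigr)\,dt .
\]
Hence
\[
|u_j(\theta)|=|\Re_jf_j(0)|\le\frac{y^{j-2}}{(j-2)!}
\Bigl(2y|f_1(y)|+\int_0^y|f_1(t)|\,dt\Bigr).
\]
Finally, $|f_1(t)|\le\|c\|_1\Li_1(e^{-t})$. The function $\Li_1(e^{-t})$ is at
most $1/t$, and its integral over $t>0$ is $\pi^2/6$.
\end{proof}

\segment{kernel}{A polynomial kernel}
Put
\[
N=\bigl\lceil\exp\bigl(81(\log L)^2\bigr)\bigr\rceil,
\]
so that $L^2\le N\le X^{1/10}$. \emph{Until the end of \S\ref{proof} we assume
that $n\ge2N+3$.} Define
\[
\ka(s)=\Bigl(1-\frac{s^2}{9N}\Bigr)^N\quad\text{for }|s|\le3\sqrt N,
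\]
and $\ka(s)=0$ for other real $s$. Then $\ka$ is of class $C^4$, and uniformly
in $N$,
\begin{equation}\label{kap}
\int\ka\gg1,\qquad|\ka^{(r)}(s)|\ll e^{-s^2/20}\quad(0\le r\le4).
\end{equation}

\begin{prop}\label{test}
Let $\de\ge X^{-3}$ and $\ell=\de\sqrt N$. If $\theta_0$ is $\ell$-good and
$r\in\{0,2\}$, then
\[
\int_\RR\ka^{(r)}(s)\,u^\flat(\theta_0+\de s)\,ds\ll X^{-20}.
\]
\end{prop}

\begin{proof}
By \eqref{usharp}, replacing $u^\flat$ by $u$ changes the integral by
$O(\de^{-1}(1+\ell)X^{-24})$, which is acceptable. The integral then becomes
$\int qu\,d\theta$ over $|\theta-\theta_0|\le3\ell$, where $q$ is the polynomial
which equals $\de^{-1}\ka^{(r)}((\theta-\theta_0)/\de)$ on that interval.

Let $s$ be real with $2\sqrt N\le|s|\le3\sqrt N$, and let $w$ be complex with
$|w-s|\le\sqrt N/2$. Then
\[
\Bigl|1-\frac{w^2}{9N}\Bigr|\le\frac{(7/2)^2N-s^2}{9N}\le\frac{11}{12}.
\]
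By Cauchy's estimate, $|q|\ll\de^{-1}(11/12)^N\ll\de^{-1}X^{-24}$ at all complex
points within $\ell/4$ of $\theta_0\pm[2\ell,3\ell]$.

Choose $\ell$-nodes $\theta_\pm\in\theta_0\pm[2\ell,3\ell]$. The part of the
integral outside $[\theta_-,\theta_+]$ is
$O(\de^{-1}X^{-24}(1+\ell)\|u\|_1)=O(X^{-20})$. Integrating by parts, we find
\[
\int_{\theta_-}^{\theta_+}qu\,d\theta
=\sum_{j=0}^{2N}(-1)^j\bigl[q^{(j)}u_{j+2}\bigr]_{\theta_-}^{\theta_+}.
\]
By Lemma \ref{jets}, each endpoint contributes at most
\[
4\|c\|_1\sum_j\frac{|q^{(j)}(\theta_\pm)|}{j!}\Bigl(\frac\ell8\Bigr)^j
\le8\|c\|_1\max_{|w-\theta_\pm|=\ell/4}|q(w)| .
\]
This is $O(X^{-20})$ by \eqref{cnu} and Lemma \ref{tail}.
\end{proof}

\segment{few}{The divisor has effectively few points}

\begin{prop}\label{sparse}
We have $\sqrt E\,\|\nu^\flat\|_1\ll L^6$.
\end{prop}

\begin{proof}
We first show that
\begin{equation}\label{L1}
\|u^\flat\|_1\ll L^2\sqrt E .
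\end{equation}
For $\de\ge X^{-3}$ let
$w_\de(\theta)=\int\ka(s)u^\flat(\theta+\de s)\,ds\big/\!\int\ka$. By
\eqref{kap} and \eqref{re2},
\[
\|u^\flat-w_\de\|_2^2\ll\sum_{m\ge1}\frac{|\hat\nu^\flat(m)|^2}{m^2}\min(1,m\de)^2
\ll\de L .
\]
For $j\ge0$ let $\de_j=2^jE$, and let $Z_j$ be the set of $\de_j\sqrt N$-bad
points. Let $Z_{-1}$ be the whole circle. By Lemma \ref{bad}, $Z_{j-1}$ has
measure $O(EL/\de_j)$ for every $j\ge0$. Since $E\ge\max(h,1/X)$, the set $Z_J$
is empty for some $J\ll L$. Outside $Z_j$ we have $w_{\de_j}\ll X^{-20}$ by
Proposition \ref{test}. Hence
\[
\int_{Z_{j-1}\setminus Z_j}|u^\flat|\ll\sqrt{EL/\de_j}\,\sqrt{\de_jL}+X^{-20}
\ll L\sqrt E .
\]
These sets, for $0\le j\le J$, cover the circle. This proves \eqref{L1}.

If $d\le X$, then \eqref{dob} gives $h\ge X^{-2}$ and $E/h\ll L^4$. The same
bounds hold trivially if $d>X$ and $h\ge1/X$. In these cases Proposition
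\ref{height} and \eqref{L1} give $\sqrt E\,\|\nu\|_1\ll L^2E/h\ll L^6$. In the
remaining case, $E\le2L/X$ and $\|\nu\|_1\le K\le X^{1/40}$, and the claim is
clear.
\end{proof}

\section{The bound for the order}\label{proof}

\segment{pairs}{Close pair of roots of unity}
For $\de>0$ and complex roots of unity $\ze,\ze'$, put
\[
R_\de(\ze,\ze')=\sum_{\theta\ne0,\ e^{i\theta}=\ze/\ze'}\frac1{1+\theta^2/\de^2}.
\]

\begin{lemma}\label{pair}
For a short invariant weight $\omega$ and any $\de>0$,
\[
\sum_{\ze,\ze'}|\omega(\ze)\omega(\ze')|\,R_\de(\ze,\ze')\ll\de L^2\|\omega\|_1^2 .
\]
\end{lemma}

\begin{proof}
Let $\ze$ run over all $k$th roots of unity and $\ze'$ over all $l$th roots of
unity. Then $\theta$ runs $\gcd(k,l)$ times over the nonzero multiples of
$2\pi/\operatorname{lcm}(k,l)$. By comparison with an integral, the sum of
$R_\de$ over these pairs is $O(\de kl)$. For $k,l\le Q$ we have
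$kl\ll L^2\varphi(k)\varphi(l)$.
\end{proof}

\segment{form}{A bilinear form}
Fix $\de>0$. For weights $\xi,\omega$ put
\[
B(\xi,\omega)=-\sum_\ze\xi(\ze)\int_\RR\ka''(s)\,u_\omega(\arg\ze+\de s)\,ds,
\]
and write $R_\de(\xi,\omega)=\sum|\xi(\ze)\omega(\ze')|R_\de(\ze,\ze')$.

\begin{lemma}\label{bilinear}
There is a number $\beta\gg1$, depending only on $N$, such that
\begin{equation}\label{B1}
B(\xi,\omega)=\beta\sum_\ze\xi(\ze)\omega(\ze)+O\bigl(R_\de(\xi,\omega)\bigr).
\end{equation}
If $\omega$ is short and invariant and $\de\ge X^{-3}$, then
\begin{equation}\label{B2}
|B(\xi,\omega)|^2\ll L\,\|\omega\|_2^2\,\bigl(\|\xi\|_2^2+R_\de(\xi,\xi)\bigr).
\end{equation}
\end{lemma}

\begin{proof}
Let $\Psi(a)=\int\ka''(s)\log|a+s|\,ds$. The product formula for the sine,
together with $\int\ka''=0$, gives
\[
B(\xi,\omega)=\sum_{\ze,\ze'}\xi(\ze)\omega(\ze')
\sum_{e^{i\theta}=\ze/\ze'}\Psi(\theta/\de).
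\]
We take
\[
\beta=\Psi(0)=-\int\frac{\ka'(s)}s\,ds
=\frac29\int_{|s|\le3\sqrt N}\Bigl(1-\frac{s^2}{9N}\Bigr)^{N-1}ds\gg1 .
\]
For \eqref{B1} it remains to see that $\Psi(a)\ll(1+a^2)^{-1}$. For $|a|\le1$
this follows from \eqref{kap}. For $|a|>1$, use a smooth cutoff to split $\ka$
into a part supported on $|s|\le|a|/2$ and a part supported on $|s|\ge|a|/4$.
The first contributes $O(a^{-2})$ after two integrations by parts. The second
contributes $O(a^{-2})$ by the Gaussian decay in \eqref{kap}.

By \eqref{kap} again, $\int\ka''(s)e^{ias}ds\ll|a|(1+|a|)^{-3}$. The Fourier
expansion of $u_\omega$ now gives
\[
|B(\xi,\omega)|^2\ll
\Bigl(\de\sum_{m\ge1}\frac{|\hat\xi(m)\hat\omega(m)|}{(1+m\de)^3}\Bigr)^2
\le\Bigl(\de\sum_{m\in\ZZ}\frac{|\hat\xi(m)|^2}{1+m^2\de^2}\Bigr)
\sum_{m\ge1}\frac{|\hat\omega(m)|^2}{m(1+m\de)} .
\]
By Poisson summation, the first factor on the right equals
\[
\pi\sum_{\ze,\ze'}\xi(\ze)\xi(\ze')\sum_{e^{i\theta}=\ze/\ze'}e^{-|\theta|/\de}
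\ll\|\xi\|_2^2+R_\de(\xi,\xi).
\]
The second factor is bounded by \eqref{re2}.
\end{proof}

\segment{step}{Raising the threshold}
For $t>0$ let
\[
\tau(t)=\sum_{|\nu^\flat(\ze)|\le t}\nu^\flat(\ze)^2 .
\]
Then $\tau(t)\le t\|\nu^\flat\|_1$, and $\tau(t)=1$ for $t\ge1$. Put
\[
\eta=N^{-1/20},\qquad A=\frac{\eta^{3/2}N^{1/4}}{L^3\sqrt E},\qquad
t_0=\frac\eta{\|\nu^\flat\|_1}.
\]
Proposition \ref{sparse} gives $At_0\gg N^{1/8}L^{-9}$. Since $X$ is large, we have
\begin{equation}\label{start}
\tau(t_0)\le\eta,\qquad At_0\ge2,\qquad A\le X,\qquad t_0\ge\eta/X .
\end{equation}

\begin{prop}\label{raise}
For $t_0\le t\le1$ we have $\tau(At^2)\ll L\,\tau(t)+\eta$.
\end{prop}

\begin{proof}
Write $\nu^\flat=H+\omega$, where $H$ is the part on which $|\nu^\flat|>t$. Both
parts are short and invariant. We have $\|H\|_2\le1$, $\|H\|_1\le1/t$ and
$\|\omega\|_2^2=\tau(t)$. Take
\[
\de=\eta t^2/L^2,\qquad\ell=\de\sqrt N .
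\]
Then $\de\ge X^{-3}$ by \eqref{start}. Lemma \ref{pair} gives
\[
R_\de(H,H)\ll\eta,\qquad R_\ell(H,H)\ll\eta\sqrt N .
\]
We must bound the sum of $H(\ze)^2$ over the roots with $|H(\ze)|\le At^2$. We
treat the $\ell$-good and the $\ell$-bad roots separately.

Let $\xi$ be the restriction of $H$ to the $\ell$-good roots. By Proposition
\ref{test},
\[
B(\xi,H)+B(\xi,\omega)=B(\xi,\nu^\flat)\ll X^{-20}\|\xi\|_1\ll\eta .
\]
By \eqref{B1}, $B(\xi,H)=\beta\|\xi\|_2^2+O(\eta)$. By \eqref{B2},
$|B(\xi,\omega)|^2\ll L\tau(t)(\|\xi\|_2^2+\eta)$. Together these give
\[
\|\xi\|_2^2\ll L\tau(t)+\eta .
\]

Cover the bad points by $O(EL/\ell^2)$ disjoint arcs $J$, as in Lemma \ref{bad}.
Since $\eta\sqrt N\ge1$, we have
\[
\sum_J\Bigl(\sum_{\ze\in J}|H(\ze)|\Bigr)^2\le\|H\|_2^2+2R_\ell(H,H)\ll\eta\sqrt N .
\]
By Cauchy--Schwarz,
\[
\sum_{\ze\text{ bad}}|H(\ze)|\ll\frac{\sqrt{EL}}\ell\,\eta^{1/2}N^{1/4}
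=\frac{L^{5/2}\sqrt E}{t^2\eta^{1/2}N^{1/4}}\le\frac\eta{At^2}.
\]
So the bad roots with $|H(\ze)|\le At^2$ contribute $O(\eta)$.
\end{proof}

\segment{end}{Proof of Theorem \ref{A}}
Put $t_{i+1}=At_i^2$. By \eqref{start}, this sequence is increasing and
$At_i\ge2^{2^i}$. Since $A\le X$, the least $I$ with $t_I\ge1$ satisfies
$I\le2\log L$. As $L$ is large, Proposition \ref{raise} gives
$\tau(t_i)\le L^{2i}\eta$ for $i\le I$, by induction. Therefore
\[
1=\tau(t_I)\le\exp\bigl(4(\log L)^2\bigr)N^{-1/20}<1 .
\]
This contradiction refutes the assumption $n\ge2N+3$. So $n\le2N+2$. Taking $X$
to be the larger of $\min(d,K)^{40}$ and a suitable absolute constant, we obtain
the theorem. All the constants used are effective.\qed

\section{Totally real bases}\label{real}

We now drop the parameters and the normalization of segment \ref{trunc}. Write
\[
W=\sum_kk^{1/2}|\nu_k| .
\]

\segment{unif}{Finite primes again}
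We need a bound for the finite primes which does not involve the degree.

\begin{lemma}\label{uniform}
For any cyclotomic relation,
$\sum_{p<\infty}\av{V_p}_p\ll(1+h)^{1/2}\,W$.
\end{lemma}

\begin{proof}
Let $x\in\CC_p$ be a conjugate of $\al$. As in Lemma \ref{finite}, we may assume
$|x|_p=1$, and we let $\ze_0$ be the root of unity of order prime to $p$ in its
residue disk. Call $x$ \emph{special} if $g_p(x,\ze)>p^{1/4}$ for some root of
unity $\ze$ of order divisible by $p$. Such a $\ze$ is unique, since
$p^{1/4}>\ga_p$, and its existence forces $p\le d+1$.

If $x$ is not special, leave out $\ze_0$. Lemma \ref{finite}(1) gives
\[
V_p(x)\le\sum_{k:\ p\mid k}|\nu_k|\bigl(v_p(k)\log p+p^{1/4}\bigr).
\]
The sum of the right side over all $p$ is $O(W)$. If $x$ is special, leave out
$\ze$ instead. The same bound then holds with the additional term
\[
|\nu(\ze_0)|\,g_p(x,\ze_0)=|\nu(\ze_0)|\,\frac{\log p}{\varphi(p^a)},
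\]
where $p^a$ is the order of $\ze/\ze_0$. The additional terms with $a\ge2$
contribute $O(W)$ in total, because $\sum_p p^{-2}\log p$ converges.

For the terms with $a=1$, fix the order $k$ of $\ze_0$. For $p\nmid k$ let $m_p$
be the proportion of conjugates which are special with $\ze$ of order $kp$. It
suffices to show that $\sum_pm_p\ga_p\ll k^{1/2}(1+h)^{1/2}$. Two conjugates
attached to the same $\ze$ have $g_p(x,x')>p^{1/4}$, and there are at most $kp$
possibilities for $\ze$. Hence
\[
I_p\ge p^{1/4}\Bigl(\frac{m_p^2}{kp}-\frac{m_p}d\Bigr),\qquad\text{so}\qquad
m_p^2\le kp^{3/4}I_p+\frac{kp}d .
\]
By Cauchy--Schwarz,
\[
\sum_pm_p\ga_p\le k^{1/2}\Bigl(\sum_{p<\infty}I_p\Bigr)^{1/2}
\Bigl(\sum_pp^{3/4}\ga_p^2\Bigr)^{1/2}
+\Bigl(\frac kd\Bigr)^{1/2}\sum_{p\le d+1}p^{1/2}\ga_p .
\]
The required bound follows from \eqref{disc} and Chebyshev's estimate
$\sum_{p\le t}p^{-1/2}\log p\ll t^{1/2}$.
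\end{proof}

\segment{bdd}{Bounded height}

\begin{lemma}\label{realheight}
Let $\al$ be totally real, and rescale a cyclotomic relation for $\al$ so that
$\Delta=1$. Then $h\ll1$ and $W\gg1$.
\end{lemma}

\begin{proof}
For $k\ge3$ and $0\le z<1$ we have
\[
\Phi_k(z)=\prod_{e\mid k}\Bigl(\frac{1-z^e}{1-z}\Bigr)^{\mu(k/e)},
\]
and each fraction lies between $1$ and $k$. So $|\log\Phi_k(z)|\ll k^{1/2}$. The
same holds for $-1<z<0$, because $\Phi_k(-z)=\Phi_{k'}(z)$ for some $k'$ with
$3\le k'\le2k$.

Let $x$ be a real conjugate of $\al$. If $|x^*|\le9/10$, leave out whichever of
$0$, $\infty$ contributes. Otherwise leave out the nearer of the points $\pm1$,
and note that $y(x)<0.11$. In both cases $V_\infty(x)\le0.11+O(W)$. By
\eqref{total}, Lemma \ref{uniform} and \eqref{schinzel},
\[
h\ll h-0.11\ll(1+h)^{1/2}\,W .
\]
Since $W\ll\|\nu\|_1\le2$, this gives $h\ll1$. Since $h>0.24$, it also gives
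$W\gg1$.
\end{proof}

\segment{last}{Proof of Theorem \ref{B}}
Suppose there is an infinite sequence of distinct totally real bases, each with
a cyclotomic relation. Rescale the relations so that $\Delta=1$. The heights are
bounded by Lemma \ref{realheight}. So the degrees tend to infinity, by
Northcott's theorem.

Pass to a subsequence along which $\nu(0)$, $\nu(\infty)$ and every $\nu_k$
converge. We have $\sum_{k>M}k^{1/2}|\nu_k|\ll M^{-1/4}$ uniformly along the
sequence. Hence $(\nu_k)$ converges in the norm $W$, and the limit is nonzero by
Lemma \ref{realheight}. By \eqref{cnu} and the inequality $|\nu_k|\le\|c\|_1$,
the sequences $c$ converge in the norm $\|\cdot\|_1$ to a nonzero limit.
Therefore the functions $F_1(z)=\sum c_k\Li_1(z^k)$ converge, locally uniformly
in the open unit disk, to a nonconstant function.

For every conjugate $x$, relation \eqref{rel} gives
\[
F_1(x^*)=\lambda'\log|x^*|,\qquad\lambda'\in\{\nu(0),\nu(\infty)\}.
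\]
By Rolle's theorem, two solutions of this equation with the same sign and the
same $\lambda'$ are separated by a zero of $zF_1'(z)-\lambda'$. These functions
converge to a nonconstant limit. So for each $r<1$, Hurwitz's theorem shows that
the number of conjugates with $|x^*|\le r$ stays bounded along the sequence.

It follows that, for each $r<1$, a proportion at least $\frac12-o(1)$ of the
pairs of conjugates have $x^*$ and $x'^*$ within $1-r$ of the same point $\pm1$.
For such pairs $g_\infty(x,x')\ge-\log(1-r)-O(1)$, and for all pairs
$g_\infty(x,x')\ge-\log2$. Hence $I_\infty\to\infty$. This contradicts
\eqref{disc}, since the heights are bounded.

Thus there are only finitely many totally real bases which satisfy a cyclotomic
relation. Their degrees are bounded, so Theorem \ref{A} bounds the orders of
their ladders.\qed

\end{document}
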